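\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\barY}{{\overline{\mathcal Y}}}
\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakb}{{\mathfrak b}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\fraki}{{\mathfrak i}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakt}{{\mathfrak t}}
\newcommand{\fraku}{{\mathfrak u}}
\newcommand{\frakv}{{\mathfrak v}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
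\newcommand{\tGr}{{\widetilde{\mathrm{Gr}}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spf}{\operatorname{Spf}}

\begin{document}
\title{Classicality of the stack of prismatic $F$-crystals: the threshold at $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Min showed that the derived stack of Laurent $F$-crystals with $G$-structure on $\calO_K$ is classical. We study the integral version of this question for $p$ odd, $K$ unramified and $G$ split reductive. The $F$-crystals of a fixed Hodge type $\mu$, described as Wach modules, form a $p$-adic formal algebraic stack. It is a flat complete intersection exactly when every mod $p$ $F$-crystal of type $\mu$ comes from a crystalline representation of type $\mu$.

We show that the answer changes at weights of size $p^2$. Lifting holds in a range of order $p^2$ for regular types which lie on, or far from, each $p$-wall, if $G=\GL_n$ or $p$ is very good. It fails for every regular type with a gap larger than $p(p+1)$. The dimension of the special fibre grows at least logarithmically with $\mu$, so the stack is classical for only finitely many types up to twist. For $\GL_2$ over $\bQ_p$ we compute this dimension in every weight. In particular, in weights $0$ and $pl+b$ with $1\le b\le p$, lifting holds if and only if $l\le b$.
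\end{abstract}

\tableofcontents

\section{Introduction}
Let $p$ be an odd prime, $K$ the unramified extension of $\bQ_p$ of degree $f$, and $G$ a split connected reductive group over $\bZ_p$. In \cite{Min24}, Min identified the Emerton--Gee stack $\calX_G$ with the stack of Laurent $F$-crystals with $G$-structure on the absolute prismatic site of $\calO_K$, and proved that its derived enhancement is classical. Behind this is the theorem of Pa\v{s}k\=unas and Quast \cite{PQ24} that the versal rings of $\calX_G$ are flat complete intersections of the expected dimension. In particular, every mod $p$ Laurent $F$-crystal lifts to characteristic zero.

In this paper we ask the same question for $F$-crystals themselves, before the Hodge--Tate ideal is inverted. The weight part of Serre's conjecture and the Breuil--M\'ezard conjecture concern the crystalline substacks of $\calX_G$. These are defined by closure from characteristic zero \cite{EG22}, which makes their special fibres hard to describe. Since crystalline lattices are the same as $F$-crystals \cite{BS23}, one hopes for a moduli description in terms of $F$-crystals; see \cite{Min26} for a construction of this kind up to $p$-power torsion. A moduli space of $F$-crystals has the right generic fibre. The problem is whether its special fibre contains extra points.

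For weights of size at most about $p$, much is known about this and related problems. We mention Fontaine--Laffaille theory \cite{FL82}, its $G$-valued version \cite{BoL20}, Bartlett's work in weights $[0,p]$ under a cyclotomic-freeness hypothesis \cite{Bar20}, and the recent papers \cite{BLL26} and \cite{PY26}. We will show that lifting persists up to weights of size $p^2$, and that it fails for all larger weights.

\subsection{The stack of $F$-crystals of a fixed type}
We evaluate crystals on the prism $(\bZ_p[[x]],E=x+p)$ of $\bF_p^\times$-invariants in the $q$-de Rham prism. It carries a Frobenius $\varphi$ and an automorphism $\gamma$, induced by $q\mapsto q^p$ and $q\mapsto q^{1+p}$. Let $\mu=(\mu_j)_{j\in\bZ/f}$ be a tuple of dominant cocharacters. We call $\mu$ regular if no root vanishes on any $\mu_j$. We put
\[
h=\max_{j,\alpha}\langle\alpha,\mu_j\rangle,\qquad d_\mu=\#\{(j,\alpha):\langle\alpha,\mu_j\rangle>0\},
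\]
where $\alpha$ runs over the roots ($h=0$ if there are none).

\begin{dfn}\label{dfn-main}
Let $R$ be a $p$-nilpotent $\calO_K$-algebra. An $F$-crystal of type $\mu$ with coefficients in $R$ consists of the following data for each $j\in\bZ/f$:
\begin{enumerate}
\item a $G$-torsor $\calE_j$ over $R[[x]]$;
\item an isomorphism $\gamma^*\calE_j\simeq\calE_j$ which is the identity modulo $x$;
\item a $\gamma$-equivariant isomorphism $\varphi^*\calE_{j-1}[1/E]\simeq\calE_j[1/E]$ whose matrix lies, \'etale locally on $R$, in $G(R[[x]])\,\mu_j(E)^{-1}\,G(R[[x]])$.
\end{enumerate}
We write $\calY_\mu$ for the resulting stack over $\Spf\calO_K$, and $\barY_\mu$ for its base change to $\bF=\overline{\bF}_p$.
\end{dfn}

These are Wach modules with $G$-structure and coefficients; Remark \ref{rmk-prismatic} gives the prismatic interpretation. Inverting $x$ defines a morphism $\calY_\mu\to\calX_G$.

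\begin{thm}[Proposition \ref{presentation}, Theorem \ref{criterion}]\label{intro-structure}
The stack $\calY_\mu$ is a $p$-adic formal algebraic stack of finite type. A smooth chart of it is cut out in a smooth formal scheme by explicit equations, whose number gives $\calY_\mu$ expected relative dimension $d_\mu$. The following are equivalent.
\begin{enumerate}
\item $\calY_\mu$ is a flat local complete intersection over $\calO_K$.
\item Every point of $\calY_\mu(\bF)$ lifts to the ring of integers of a finite extension of $K$.
\item $\dim\barY_\mu=d_\mu$.
\end{enumerate}
\end{thm}

When these conditions hold we simply say that $\calY_\mu$ is \emph{flat}. A lift as in (2) gives a crystalline representation of Hodge type $\mu$ whose Wach module has the prescribed reduction. The Koszul complex of the equations plays the role of Min's derived structure. We call $\calY_\mu$ \emph{classical} if this complex is concentrated in degree zero. This is implied by flatness, and is equivalent to $\dim\barY_\mu\le d_\mu+1$.

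\subsection{Lifting in weights up to $p^2$}

\begin{thm}[Theorem \ref{main-lift}]\label{intro-lift}
Assume that $G=\GL_n$ or that $p$ is very good for $G$. Let $0\le m\le p-3$. Suppose that for all $j$ and all roots $\alpha$, positive or negative,
\[
\langle\alpha,\mu_j\rangle\le p(m+1)\quad\text{and}\quad\langle\alpha,\mu_j\rangle\not\equiv1,\dots,m\pmod p.
\]
If $m>0$, suppose also that $\mu$ is regular. Then $\calY_\mu$ is flat.
\end{thm}

For $m=0$ this covers every type with $h\le p$, with no condition on the residual representation. The theorem allows $\langle\alpha,\mu_j\rangle$ to be divisible by $p$. For example, it covers all regular types divisible by $p$ with $h\le p(p-2)$.

Let us explain the strategy. An $F$-crystal is a crystal $\calE$ which is isomorphic to a modification of $\varphi^*\calE$. We therefore study the variety of all modifications of $\varphi^*\calE$ of type $\mu$ which are again crystals. Its tangent spaces are governed by the Sen operator $\Theta$ of $\calE$ (Lemma \ref{key}). The variety is too large when $\Theta$ is singular. However, the modifications whose own Sen operator is singular are correspondingly rare. Both effects are measured by dimensions of Springer fibres (Proposition \ref{inequality}), and they cancel on an $F$-crystal.

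\begin{rmk}
The use of a linearised monodromy condition on Schubert cells follows \cite{LLLM23}. The projector in Lemma \ref{key} is a linear counterpart of the $\mu_p$-equivariance of Bhatt--Gee--Kisin \cite{BGK26}.
\end{rmk}

\subsection{Failure of lifting}
Our main result says that Min's theorem has no integral analogue in large weight, for any reductive group.

\begin{thm}[Theorems \ref{main-excess} and \ref{main-log}]\label{intro-fail}
Let $G$ be any split connected reductive group.
\begin{enumerate}
\item If $\mu$ is regular and $\langle\alpha,\mu_j\rangle>p(p+1)$ for some $j$ and some simple root $\alpha$, then $\calY_\mu$ is not flat.
\item For every $\mu$ with $h\ge1$ we have $\dim\barY_\mu\ge\lfloor\log_ph\rfloor-f-1-\dim G$. Hence $\calY_\mu$ is classical for only finitely many $\mu$ modulo central cocharacters.
\end{enumerate}
\end{thm}

Theorem \ref{main-excess} gives a finer condition, which depends on $\mu$ modulo $p$. In rank two over $\bQ_p$ we have a complete answer. Define $D(k)=0$ for $k\le0$, and
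\[
D(pl+b)=1+D(l-b)\qquad(l\ge0,\ 1\le b\le p).
\]

\begin{thm}[Theorem \ref{main-GL2}]\label{intro-GL2}
Let $G=\GL_2$ and $K=\bQ_p$, and let $k\ge0$ be the difference of the two weights. Then $\dim\barY_\mu=D(k)$. In particular, if $k=pl+b$ with $1\le b\le p$, then $\calY_\mu$ is flat if and only if $l\le b$.
\end{thm}

Thus the first non-liftable crystals of rank two have $k=2p+1$. The last weight in which all crystals lift is $k=p(p+1)$, so the bound in Theorem \ref{intro-fail}(1) cannot be lowered. The recursion shows where the extra dimensions come from. Start with an $F$-crystal $\calE$ and modify $\varphi^*\calE$ in a general direction. The result is an $F$-crystal with the same Galois representation, one more parameter, and weights about $p$ times larger.

\begin{rmk}
In higher rank our sufficient and necessary conditions do not meet. For given $G$ and $K$ they leave finitely many types undecided, up to twist. We do not treat $p=2$ or ramified $K$. The negative results concern crystals: the Galois representation of a non-liftable crystal may still have a crystalline lift of type $\mu$, whose Wach module has a different reduction.
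\end{rmk}

\section{The stack of $F$-crystals}
In this section we present $\calY_\mu$ by finitely many equations and compute the dimension of its generic fibre.

Fix a split maximal torus $T$, a Borel subgroup $B=TU$ with opposite $B^-$, and root homomorphisms $u_\alpha$. Lie algebras are written in Gothic letters. Put $L^+G(R)=G(R[[x]])$, and let $L^iG$ be the kernel of reduction modulo $x^i$. We use the same notation for subgroups of $G$.

\subsection{The $q$-de Rham prism}
The group $\bZ_p^\times$ acts on $\bZ_p[[q-1]]$ by $q\mapsto q^a$. By \cite[\S3.8]{BL22}, the ring of $\bF_p^\times$-invariants is $\bZ_p[[E]]$, where $E=\sum_{a\in\bF_p}q^{[a]}$ is a unit multiple of $(q^p-1)/(q-1)$. Put
\[
x=E-p,\qquad e=\gamma(x)/x-1.
\]
We extend $\varphi$ and $\gamma$ linearly over the coefficient ring. Modulo $p$ we have $\varphi(x)=x^p$ and $\varphi(e)=e^p$.

\begin{lem}\label{prism}
\begin{enumerate}
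\item $\varphi(x)$ is divisible by $xE^{p-1}$, and $\gamma$ is the identity modulo $xE$.
\item $e\equiv-x+2x^2\pmod{p,\,x^3}$.
\item If $p^a$ divides $t$, then $\gamma^t(x)/x\equiv1\pmod{p,\,x^{1+p+\dots+p^a}}$.
\end{enumerate}
\end{lem}
\begin{proof}
The element $x$ is invariant and vanishes at $q=1$, so it is divisible by $(q-1)^{p-1}$. The quotient is a unit, because $\bZ_p[[q-1]]$ is free of rank $p-1$ over $\bZ_p[[x]]$. This gives the claim about $\varphi(x)$. It also gives (3), since $\gamma^t(q)\equiv q$ modulo $(p,(q-1)^{p^{a+1}})$.

The automorphism $\gamma$ fixes the points $q=1$ and $q=\zeta_p$, that is, $x=0$ and $x=-p$. Hence $\gamma(x)=x+u(x)x(x+p)$ with $u\in\bZ_p[[x]]$, which completes (1). The derivatives of $\gamma(x)$ at these two points are $(1+p)^{p-1}$ and $1+p$. Therefore $u(0)\equiv-1+2p\pmod{p^2}$ and $u(-p)=-1$. It follows that $u'(0)\equiv2\pmod p$, which proves (2).
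\end{proof}

After trivialising the torsors, an $F$-crystal is a tuple $(F_j,c_j)_j$ with $F_j\in L^+G\,\mu_j(E)^{-1}L^+G$ and $c_j\in L^1G$, such that
\begin{equation}\label{eq-crystal}
c_j=F_j*c_{j-1},\qquad\text{where}\quad F*c=F\varphi(c)\gamma(F)^{-1}.
\end{equation}
Write $g\cdot c=gc\gamma(g)^{-1}$. Then
\[
(gF)*c=g\cdot(F*c),\qquad F*(g\cdot c)=(F\varphi(g))*c.
\]
A change of trivialisations replaces $(F_j,c_j)$ by $(g_jF_j\varphi(g_{j-1})^{-1},\,g_j\cdot c_j)$. In any representation of $G$, the operator $\gamma-1$ is topologically nilpotent. So $\gamma$ extends to a continuous action of $1+p\bZ_p$.

\subsection{A presentation}
Fix an integer $N\ge p+2$ with $(p-1)N>h$. Put
\[
G_N=L^+G/L^NG,\quad C=L^1G/L^NG,\quad \Gr_j=L^+G\backslash L^+G\,\mu_j(E)^{-1}L^+G.
\]
Let $\tGr_j\to\Gr_j$ be the $G_N$-torsor obtained by dividing on the left only by $L^NG$. As $R[[x]]=R[[E]]$, the space $\Gr_j$ is a Schubert cell of the affine Grassmannian. It is covered by affine spaces, one for each element $w$ of the Weyl group, with representatives
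\begin{equation}\label{eq-chart}
\mu_j(E)^{-1}v\dot w,\qquad v=\prod_{\langle\alpha,\mu_j\rangle>0}u_\alpha(v_\alpha),\qquad\deg v_\alpha<\langle\alpha,\mu_j\rangle.
\end{equation}
The product may be taken in any fixed order.

The next lemma is a version of the straightening argument of Pappas--Rapoport \cite{PR09}.

\begin{lem}\label{contraction}
Let $F_j\in L^+G(R)\,\mu_j(E)^{-1}L^+G(R)$, and put $\varphi_F(g)=(F_j\varphi(g_{j-1})F_j^{-1})_j$.
\begin{enumerate}
\item Let $I\subset(x)$ be an ideal. If $g\equiv1\pmod{E^hI}$, then $F_jgF_j^{-1}\equiv1\pmod I$.
\item $\varphi_F$ preserves $L^NG(R)^f$, and $g\mapsto g\,\varphi_F(g)^{-1}$ is a bijection of this group.
\end{enumerate}
\end{lem}
\begin{proof}
Congruence subgroups are normal in $L^+G$, and $L^1G$ lies in the big cell. Conjugation by $\mu_j(E)^{-1}$ multiplies the $\alpha$-coordinate by $E^{-\langle\alpha,\mu_j\rangle}$. This proves (1).

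Let $\fraka=(p,x)$. By (1) and Lemma \ref{prism}(1), $\varphi_F$ takes elements congruent to $1$ modulo $x^N\fraka^i$ to elements congruent to $1$ modulo $x^N\fraka^{i+1}$. Thus $g\varphi_F(g)^{-1}=\epsilon$ has the unique solution $g=\epsilon\,\varphi_F(\epsilon)\,\varphi_F^2(\epsilon)\cdots$.
\end{proof}

We next write out the condition $F*c\in L^1G$, for $F=g\,\mu_j(E)^{-1}v\dot w$ with $g\in L^+G$, and $c\in L^1G$. By Lemma \ref{prism}(1), the element $c'=(v\dot w)*c$ is congruent to $1$ modulo $xE$. Let $P_j^-$ be the parabolic subgroup with roots $\{\alpha:\langle\alpha,\mu_j\rangle\le0\}$. We can write uniquely
\begin{equation}\label{eq-bigcell}
c'=\prod_{\langle\alpha,\mu_j\rangle>0}u_\alpha(a_\alpha)\cdot c^-,\qquad a_\alpha\in(xE),\quad c^-\in L^+P_j^-,\quad c^-\equiv1\pmod{xE}.
\end{equation}
Now $F*c=g\cdot\bigl(\mu_j(E)^{-1}c'\mu_j(\gamma E)\bigr)$, and $\gamma(E)/E\equiv1\pmod x$. Therefore
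\begin{equation}\label{eq-monodromy}
F*c\in L^1G\iff a_\alpha\in(xE^{\langle\alpha,\mu_j\rangle})\ \text{ for all }\alpha\text{ with }\langle\alpha,\mu_j\rangle>0.
\end{equation}
This is $\langle\alpha,\mu_j\rangle-1$ equations for each such $\alpha$. They depend only on the images of $F$ in $\Gr_j$ and of $c$ in $C$.

\begin{prop}\label{presentation}
Let $Z\subset\prod_j(\tGr_j\times C)$ be defined by the conditions $F_j*c_{j-1}\in L^NG\,c_j$. Then $\calY_\mu\simeq[Z/G_N^f]$. Moreover, $Z$ is a closed formal subscheme of this smooth formal scheme. It is locally cut out by equations whose number gives it expected relative dimension $d_\mu+f\dim G_N$.
\end{prop}
\begin{proof}
We have $F_j*(g_{j-1}c_{j-1})=\varphi_F(g)_j\,(F_j*c_{j-1})$. By Lemma \ref{contraction}, the conditions defining $Z$ do not depend on the chosen representatives. The same lemma shows that, once representatives $F_j$ are fixed, there are unique representatives $c_j$ satisfying \eqref{eq-crystal}. Finally, it shows that two choices of the $F_j$ differ by a unique change of trivialisations in $(L^NG)^f$. So $Z$ classifies $F$-crystals with a trivialisation modulo $x^N$, which proves the first claim.

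To cut out $Z$, first impose \eqref{eq-monodromy} for each $j$. This leaves $d_\mu$ of the $\sum_j\dim\Gr_j$ parameters. On the resulting subscheme, $F_j*c_{j-1}$ defines a morphism to the affine space $C$. Setting it equal to $c_j$ imposes $\dim C$ further equations for each $j$.
\end{proof}

The stack is not empty. For elements $w_j$ of the Weyl group, define $s_j\in X_*(T)\otimes\bZ_p$ by $s_j=\mu_j+pw_js_{j-1}$. Then in characteristic $p$,
\begin{equation}\label{eq-split}
F_j=\mu_j(x)^{-1}\dot w_j,\qquad c_j=s_j(1+e)\in L^1T
\end{equation}
is a solution of \eqref{eq-crystal}. Hence $\dim\barY_\mu\ge d_\mu$.

For a finite field $\bF_Q$ over $\calO_K$, let $\#\calY_\mu(\bF_Q)$ be the number of isomorphism classes, each weighted by $1/|\mathrm{Aut}|$. By Lang's theorem it equals $|Z(\bF_Q)|/|G_N(\bF_Q)|^f$. The Lang--Weil estimates then give
\begin{equation}\label{eq-mass}
\dim\barY_\mu=\limsup_{Q\to\infty}\log_Q\#\calY_\mu(\bF_Q).
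\end{equation}

\subsection{The generic fibre}
Let $L/K$ be finite. Take a point of $\calY_\mu(\calO_L)$, push it out along a representation of $G$, and extend scalars to $\bZ_p[[q-1]]$. The result is a Wach module. We use the following facts from \cite[\S III.4]{Ber04}. The \'etale realisation is an equivalence from Wach modules to lattices in crystalline representations of $G_K$, and the elementary divisors of Frobenius along $E$ give the Hodge--Tate weights. So our point defines a crystalline representation $\rho:G_K\to G(\calO_L)$ of Hodge type $\mu$, where the cyclotomic character has weight $1$.

\begin{lem}\label{generic}
The generic fibre of $Z$ has dimension at most $d_\mu+f\dim G_N$.
\end{lem}
\begin{proof}
Let $z\in Z(\calO_L)$ have Galois representation $\rho$. Let $T_z$ be the fibre of $Z(\calO_L[\epsilon])\to Z(\calO_L)$ over $z$, so that $T_z[1/p]$ is the tangent space of the generic fibre. A first order deformation of the crystal gives an extension of the trivial Wach module by the adjoint one. This extension splits if and only if the deformation is trivial. We obtain a linear map $T_z\to H^1(G_K,\ad\rho)$ with values in the crystalline classes.

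By full faithfulness, the kernel of this map is the image of $\Lie G_N^f$. For the same reason, the kernel of $\Lie G_N^f\to T_z$ is $H^0(G_K,\ad\rho)$. Hence
\[
\dim T_z[1/p]\le f\dim G_N+\dim H^1_f(G_K,\ad\rho[1/p])-\dim H^0(G_K,\ad\rho[1/p]).
\]
The difference of the last two terms is $\dim D_{\rm dR}/\mathrm{Fil}^0=d_\mu$, by \cite[Corollary 3.8.4]{BK90}.
\end{proof}

\begin{thm}\label{criterion}
The three conditions in Theorem \ref{intro-structure} are equivalent. The stack $\calY_\mu$ is classical if and only if $\dim\barY_\mu\le d_\mu+1$.
\end{thm}
\begin{proof}
We work on $Z$. If (3) holds, then at every closed point $p$ and the equations form part of a system of parameters in a regular local ring. They are therefore a regular sequence, and (1) follows. Flatness implies (2). If (2) holds, then the special fibre of $Z$ has the same points as that of its maximal flat closed subscheme. Then (3) follows from Lemma \ref{generic}.

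The equations alone form a regular sequence exactly when the local rings of $Z$ have dimension at most $d_\mu+f\dim G_N+1$. By Lemma \ref{generic}, the components on which $p\ne0$ always satisfy this bound. This proves the last claim.
\end{proof}

\section{Lifting $F$-crystals}
By Theorem \ref{criterion}, everything now depends on $\dim\barY_\mu$. From here on we work in characteristic $p$, so that $E=x$. Unless we say otherwise, the coefficient field is $\bF$.

\subsection{The Sen operator}
For $c\in L^1G$, define its Sen operator $\Theta(c)\in\frakg$ by $c\equiv1+e\,\Theta(c)\pmod{x^2}$. For $g\in L^+G$ we have $\Theta(g\cdot c)=\Ad(g(0))\Theta(c)$.

\begin{lem}\label{sen}
If $(F_j,c_j)_j$ is an $F$-crystal of type $\mu$, then $\Theta(c_j)$ is conjugate to an element of $d\mu_j(1)+\fraku$.
\end{lem}
\begin{proof}
We may assume $c_j=\mu_j(x)^{-1}c'\mu_j(x)\,\mu_j(1+e)$, with $c'$ as in \eqref{eq-bigcell}. The factor $\mu_j(x)^{-1}c^-\mu_j(x)$ is congruent to $1$ modulo $x^2$.
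\end{proof}

\begin{rmk}\label{rmk-prismatic}
By \cite[Theorem 3.8.3]{BL22} and the description of the essential image in \cite{Liu25}, prismatic crystals on $\bZ_p$ are the $\bZ_p^\times$-equivariant objects over the $q$-de Rham prism whose action is trivialised at $q=1$ and for which $\Theta^p-\Theta$ is locally nilpotent on the closed fibre. By Lemma \ref{sen}, the last condition is automatic in the presence of a Frobenius. So the objects of Definition \ref{dfn-main} are prismatic $F$-crystals with $G$-structure and coefficients in $R$, of type $\mu$ in the sense of \cite{Ito23} up to the sign of $\mu$. Our proofs use only Definition \ref{dfn-main}.
\end{rmk}

Let $M$ be a finite free $\bF[[x]]$-module with a semilinear action of $\gamma$ which is trivial modulo $x$. Put $\nabla=e^{-1}(\gamma-1)$, and let $\Theta$ be its reduction modulo $x$. We have $\nabla(ay)=\nabla(a)y+\gamma(a)\nabla(y)$. So $\nabla$ acts on $x^iM/x^{i+1}M\simeq M/xM$ by $\Theta+i$.

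On $M'=\varphi^*M$ we have
\begin{equation}\label{eq-nabla}
\nabla(\varphi(y))=e^{p-1}\varphi(\nabla y)\qquad(y\in M).
\end{equation}
Hence $\nabla$ acts on $x^iM'/x^{i+1}M'$ by the scalar $i$. Let $\pi$ be the projector onto the topologically nilpotent part in the Fitting decomposition of $(M',\nabla)$. It is a limit of polynomials in $\nabla$, so it preserves every closed $\nabla$-stable subspace. On the $i$th graded piece it is the identity if $p\mid i$, and zero otherwise. In particular $\pi(x^{pi+1}M')\subset x^{p(i+1)}M'$.

Although the Sen operator of $M'$ is zero, the next lemma recovers $\Theta$ from $M'$.

\begin{lem}\label{key}
Identify each graded piece of $M'$ with $M/xM$. Let $y\in x^{pi}M'$ have class $\bar y$. Then $\nabla\pi(y)$ lies in $x^{p(i+1)}M'$ and has class $(\Theta+i)\bar y$.
\end{lem}
\begin{proof}
We have $\nabla y\in x^{pi+1}M'$, which gives the first claim. Applying this claim with $i+1$ in place of $i$, we see that the class of $\nabla\pi(y)$ depends only on $\bar y$. So we may choose $z\in x^iM$ with class $\bar y$ and take
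\[
y=\varphi(z)+x^{p-1}\varphi(\nabla z).
\]
By Lemma \ref{prism}(2), modulo $x^{p+1}$ we have
\begin{equation}\label{eq-expansion}
e^{p-1}\equiv x^{p-1}(1+2x),\qquad\nabla(x^{p-1})\equiv x^{p-1}(-1-x).
\end{equation}
Using \eqref{eq-nabla} and $2p-2\ge p+1$, we get
\[
\nabla y=\bigl(e^{p-1}+\nabla(x^{p-1})\bigr)\varphi(\nabla z)+\gamma(x)^{p-1}e^{p-1}\varphi(\nabla^2z)\equiv x^p\varphi(\nabla z)\pmod{x^{p(i+1)+1}}.
\]
The class of $\nabla z$ is $(\Theta+i)\bar y$. Applying $\pi$ finishes the proof.
\end{proof}

\subsection{The variety of modifications}
In this subsection and the next, $G=\GL_n$ or $p$ is very good for $G$. Then the centraliser in $G$ of any element of $\frakg$ is smooth. For $\GL_n$ this is clear, and otherwise it is \cite[Theorem 1.2]{BMRT10}.

For $\Theta\in\frakg$, let $\delta(\Theta)$ be the dimension of its Springer fibre, that is, of the variety of Borel subgroups whose Lie algebra contains $\Theta$.

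\begin{lem}\label{hessenberg}
Let $\frakp\supset\frakb^-$ be a $B^-$-stable subspace of $\frakg$. The Hessenberg variety $\{B^-g:\Ad(g)\Theta\in\frakp\}$ has dimension at most $\dim(\frakp/\frakb^-)+\delta(\Theta)$.
\end{lem}
\begin{proof}
On this variety, $\Theta$ defines a section of a vector bundle with fibre $\frakp/\frakb^-$. Its zero locus is the Springer fibre. By Krull's theorem, it is enough to show that every irreducible component $Y$ contains a zero.

The connected centraliser of $\Theta$ acts on $Y$. It is smooth, so its Lie algebra contains $\Theta$. By \cite[14.25]{Bor91}, it has a Borel subgroup $B_1$ with $\Theta\in\Lie B_1$. As $Y$ is projective, $B_1$ has a fixed point on $Y$. This point is a zero of the section.
\end{proof}

For $c\in L^1G$, let $X_j(c)\subset\Gr_j$ be the closed subvariety of those $F$ with $F*c\in L^1G$. The conjugacy class of $\Theta(F*c)$ depends only on the point of $X_j(c)$.

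\begin{prop}\label{inequality}
Let $c\in L^1G$ and $\Theta=\Theta(c)$. Put $d_j=\#\{\alpha:\langle\alpha,\mu_j\rangle>0\}$.
\begin{enumerate}
\item If $h\le p$, then $\dim X_j(c)\le d_j$.
\item Suppose that $\mu_j$ is regular, that $h\le p(m+1)$, and that $\ad\Theta+i$ is invertible for $1\le i\le m$. Then for every integer $\delta'$,
\[
\dim\{F\in X_j(c):\delta(\Theta(F*c))=\delta'\}\le d_j+\delta(\Theta)-\delta'.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $M=\frakg[[x]]$, with $\gamma$ acting through $\Ad(c)$. Then $M'=\varphi^*M$ is $\frakg[[x]]$ with $\gamma$ acting through $\Ad(\varphi(c))$. For $y\in M'$ and $\epsilon^2=0$, we compute
\begin{equation}\label{eq-tangent}
\bigl(F(1+\epsilon y)\bigr)*c=\bigl(1-\epsilon\,e\Ad(F)\nabla y\bigr)\,(F*c).
\end{equation}

(1) By \eqref{eq-tangent}, the tangent space of $X_j(c)$ at $F$ lies in the kernel of $\nabla$ on the quotient of $M'$ by $M'\cap\Ad(F)^{-1}\frakg[[x]]$. This quotient is killed by $x^p$, and its graded piece of degree $0$ has dimension $d_j$. The operator $\nabla$ is invertible in degrees $1,\dots,p-1$. This proves the claim.

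(2) Let $I\subset L^+G$ be the preimage of $B$, with Lie algebra $\fraki=\frakb+x\frakg[[x]]$. Consider
\[
\widetilde X=\{F\in I\backslash L^+G\,\mu_j(x)^{-1}L^+G:\ F*c\in L^1G,\ \Theta(F*c)\in\frakb\}.
\]
The fibre of $\widetilde X\to X_j(c)$ over $F$ is the Springer fibre of $\Theta(F*c)$. So it suffices to prove that $\dim\widetilde X\le d_j+\delta(\Theta)$.

The ambient space is the union of the right $L^+G$-orbits $O_w$ of the points $I\dot w\mu_j(x)^{-1}$. We bound each $\widetilde X\cap O_w$. As $\mu_j$ is regular, the stabiliser of the base point of $O_w$ has Lie algebra
\[
\Lambda=\frakb^-[[x]]\oplus\bigoplus_{\alpha>0}x^{\langle\alpha,\mu_j\rangle+\epsilon_\alpha}\frakg_\alpha[[x]],\qquad\epsilon_\alpha\in\{0,1\}.
\]
The stabiliser reduces to $B^-$ modulo $x$, which gives a map $O_w\to B^-\backslash G$. Let $\frakp_i\subset\frakg$ be the graded piece of $\Lambda$ of degree $pi$. These subspaces are $B^-$-stable, with $\frakp_0=\frakb^-$ and $\frakp_{m+2}=\frakg$.

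Let $F=\dot w\mu_j(x)^{-1}g$ be a point of $\widetilde X\cap O_w$. The lattice
\[
\Lambda'=\Ad(g)^{-1}\Lambda=M'\cap\Ad(F)^{-1}\fraki
\]
is $\nabla$-stable, because $\Theta(F*c)\in\frakb$. Its graded piece of degree $pi$ is $\frakp_i'=\Ad(g(0))^{-1}\frakp_i$. By Lemma \ref{key}, $[\Theta,\frakp_0']\subset\frakp_1'$. In particular $[\Ad(g(0))\Theta,\frakt]\subset\frakp_1$. No root vanishes on $\frakt$, since $p$ is odd, so $\Ad(g(0))\Theta\in\frakp_1$. By Lemma \ref{hessenberg}, the image of $\widetilde X\cap O_w$ in $B^-\backslash G$ has dimension at most $\dim(\frakp_1/\frakb^-)+\delta(\Theta)$.

It remains to bound the fibres of $\widetilde X\cap O_w\to B^-\backslash G$. By \eqref{eq-tangent}, the tangent space of the fibre at $F$ lies in the kernel of $\nabla$ on the image of $xM'$ in $M'/\Lambda'$. Let $V_i$ be the image of $\pi(x^{pi}M')$ in $M'/\Lambda'$. Then this kernel lies in $V_1$, and $V_i/V_{i+1}=\frakg/\frakp'_i$. By Lemma \ref{key}, $\nabla$ maps $V_i$ to $V_{i+1}$ and induces
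\[
\ad\Theta+i:\frakg/\frakp_i'\longrightarrow\frakg/\frakp_{i+1}'.
\]
This map is surjective for $1\le i\le m$ by hypothesis, and for $i>m$ because its target is zero. So $\nabla:V_1\to V_2$ is surjective, and its kernel has dimension $\dim(\frakg/\frakp_1)$. Adding the two bounds gives $\dim(\frakg/\frakb^-)+\delta(\Theta)=d_j+\delta(\Theta)$.
\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{main-lift}
Under the hypotheses of Theorem \ref{intro-lift}, we have $\dim\barY_\mu=d_\mu$. Hence $\calY_\mu$ is flat.
\end{thm}
\begin{proof}
Write $\bar c$ for the image of $c$ in $\bar C=L^1G/L^{m+2}G$.

We first show that a point of $Z(\bF)$ is determined by $(F_j,\bar c_j)_j$. By Lemma \ref{contraction}(1), $\varphi_F$ maps $(L^iG)^f$ into $(L^{pi-h}G)^f$ for $i\ge m+2$. For these $i$ we have $pi-h>i$, because $h\le p(m+1)$ and $m\le p-3$. If $c$ and $gc$ both satisfy \eqref{eq-crystal}, with $g\in(L^{m+2}G)^f$, then $g=\varphi_F(g)$. Hence $g=1$.

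Next we show that the $\bar c_j$ lie in finitely many $G_N$-orbits. Put $\Theta_j=\Theta(c_j)$. By Lemma \ref{sen}, the eigenvalues of $\ad\Theta_j$ are $0$ and the $\langle\alpha,\mu_j\rangle$. So $\ad\Theta_j+i$ is invertible for $1\le i\le m$. If $g\equiv1+x^iY\pmod{x^{i+1}}$ with $i\ge1$, then
\[
g\cdot c_j\equiv\bigl(1+x^{i+1}(\ad\Theta_j+i)Y\bigr)c_j\pmod{x^{i+2}}.
\]
Thus the orbit of $\bar c_j$ is determined by the conjugacy class of $\Theta_j$. The semisimple part of $\Theta_j$ is conjugate to $d\mu_j(1)$. The centraliser of this element has finitely many nilpotent orbits \cite[\S2.8]{Jan04}. So only finitely many classes occur.

Now fix $(\bar c_j)_j$ and choose lifts $\tilde c_j\in L^1G$. For a point of $Z(\bF)$ over $(\bar c_j)_j$, the estimate for $\varphi_F$ shows that $F_j*\tilde c_{j-1}$ lies in $L^1G$ and has image $\bar c_j$. So the image of $F_j$ in $\Gr_j$ lies in $X_j(\tilde c_{j-1})$, and the modification has Sen operator $\Theta_j$. Given this image, the point $F_j\in\tGr_j$ is determined up to the stabiliser of $\bar c_j$ in $G_N$. The dimensions of the orbit and the stabiliser add up to $\dim G_N$. If $m>0$, Proposition \ref{inequality}(2) therefore gives
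\[
\dim Z_\bF\le\max\ \sum_{j\in\bZ/f}\bigl(\dim G_N+d_j+\delta(\Theta_{j-1})-\delta(\Theta_j)\bigr)=f\dim G_N+d_\mu,
\]
where the maximum is over the finitely many tuples of orbits. If $m=0$, Proposition \ref{inequality}(1) gives the same bound.
\end{proof}

\section{Non-liftable $F$-crystals}
We return to an arbitrary split connected reductive group $G$. We first find one redundant equation under an explicit condition on $\mu$. We then show that the excess dimension is unbounded, and finally compute it for $\GL_2$.

\subsection{A redundant equation}
Let $w_0$ be the longest element of the Weyl group, and put $\lambda^*=-w_0\lambda$. For an integer $a$, let $[a]\in\{1,\dots,p\}$ be its residue modulo $p$.

\begin{thm}\label{main-excess}
Let $\mu$ be regular, let $j\in\bZ/f$, and let $\alpha$ be a simple root. Let $b$ be the minimum of $[\langle\beta,\mu^*_{j-1}\rangle]$ over the roots $\beta\ge\alpha$. If $\langle\alpha,\mu_j\rangle>p(b+1)$, then $\dim\barY_\mu>d_\mu$.
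\end{thm}

As $b\le p$, this implies Theorem \ref{intro-fail}(1).

\begin{proof}
For $i\in\bZ/f$, let $\Omega_i\subset\Gr_i$ be the chart \eqref{eq-chart} with $w=w_0$. Write $\langle y\rangle$ for the representative of $y\in\Omega_i$. Let $C_i^\circ\subset C$ be the image of
\[
L^1U\cdot\mu_i(1+e)\,L^pT\cdot\prod_{\beta>0}u_{-\beta}\bigl(x^{p+\langle\beta,\mu_i\rangle}\bF[[x]]\bigr).
\]
It is an affine space. Since $\varphi(c)\in L^pG$, the element $c'$ of \eqref{eq-bigcell} lies in $L^+U\cdot L^pG$. Hence, whenever $\langle y\rangle*c$ lies in $L^1G$, its image in $C$ lies in $C_i^\circ$. We take as base point the crystal \eqref{eq-split} with all $w_i=w_0$. Put
\[
H_i=\{(c^\circ,y)\in C_{i-1}^\circ\times\Omega_i:\ y\in X_i(c^\circ)\}.
\]

\textbf{Step 1.} We claim that, with all dimensions taken at the base point,
\begin{equation}\label{eq-krull}
\dim\barY_\mu\ge\sum_i(\dim H_i-\dim C_{i-1}^\circ).
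\end{equation}
Consider tuples with $g_i\in G_N$ and $(c_{i-1}^\circ,y_i)\in H_i$. Restrict to the open set on which each $y_i'=y_i\varphi(g_{i-1})^{-1}$ lies in $\Omega_i$. Put $F_i=g_i\langle y_i'\rangle$ and $c_i=g_i\cdot c_i^\circ$. This defines an injective morphism to $\prod_i(\tGr_i\times C)$. By construction $F_i*c_{i-1}\in L^1G$. The image point lies in $Z$ if and only if $\langle y_i'\rangle*c_{i-1}=c_i^\circ$ in $C_i^\circ$ for all $i$. These are $\sum_i\dim C_i^\circ$ equations, so \eqref{eq-krull} follows from Krull's theorem.

By \eqref{eq-monodromy}, each term of the sum is at least $\dim U$. It remains to show that the term with $i=j$ is larger.

\textbf{Step 2.} Let $V\subset U$ be the subgroup with roots $\beta\ge\alpha$. Let $P^-\supset B^-$ be the parabolic subgroup whose roots are all the others. Order the factors in \eqref{eq-chart} so that $v=v'v''$, with $v'\in L^+P^-$ and $v''\in L^+V$. In \eqref{eq-bigcell}, put the roots of $V$ first.

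For $c^\circ\in C_{j-1}^\circ$, put $a=\dot w_0c^\circ\dot w_0^{-1}$ and $\Theta=\Theta(a)$. For $\beta\ge\alpha$ we have $p+\langle\beta,\mu_{j-1}^*\rangle\ge b+2$. So $a$ lies in $P^-$ modulo $x^{b+2}$. Moreover $\Theta\in-d\mu_{j-1}^*(1)+\fraku^-$. Hence $b+\ad\Theta$ acts on $\frakg/\Lie P^-\simeq\frakv$, with eigenvalues $b-\langle\beta,\mu_{j-1}^*\rangle$ for $\beta\ge\alpha$. By the choice of $b$, it has a non-zero kernel for every $c^\circ$.

Over a dense open subset of $C_{j-1}^\circ$, these kernels form a vector bundle. Let $\Sigma\subset C_{j-1}^\circ\times\frakv$ be its closure. Then $\Sigma$ is irreducible, contains $C_{j-1}^\circ\times\{0\}$, and has codimension at most $\dim V-1$. Put $r=p(b+1)$. Let $S\subset C_{j-1}^\circ\times\Omega_j$ be the locus where
\[
v_\beta\equiv Y_\beta x^{pb}\pmod{x^r}\ \text{ for all }\beta\ge\alpha,\qquad(c^\circ,Y)\in\Sigma.
\]
This makes sense because $\langle\beta,\mu_j\rangle>r$ for all $\beta\ge\alpha$. The variety $S$ is irreducible, contains the base point, and has codimension at most $r\dim V-1$.

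\textbf{Step 3.} We compute on $S$ modulo $x^{r+2}$. We have $\varphi(a)\equiv1-x^p\Theta\pmod{x^{2p}}$. We also have $\gamma(x^{pb})-x^{pb}\equiv-bx^r\pmod{x^{r+p}}$, and $\gamma-1$ maps $x^r\bF[[x]]$ into $x^{r+2}\bF[[x]]$. Therefore
\[
v''\varphi(a)(v'')^{-1}\equiv(1+x^r[\Theta,Y])\,\varphi(a),\qquad v''\gamma(v'')^{-1}\equiv1+bx^rY\pmod{x^{r+2}}.
\]
Multiplying, we get
\[
(v''\dot w_0)*c^\circ\equiv\bigl(1+x^r(b+\ad\Theta)Y\bigr)\varphi(a)\pmod{x^{r+2}}.
\]
The right hand side lies in $P^-$ modulo $x^{r+2}$. So does $c'=v'\cdot\bigl((v''\dot w_0)*c^\circ\bigr)$. Hence $a_\beta\equiv0\pmod{x^{r+2}}$ for all $\beta\ge\alpha$.

The equations \eqref{eq-monodromy} say that the coefficients of $x^2,\dots,x^{\langle\beta,\mu_j\rangle}$ in $a_\beta$ vanish. We have just shown that $r\dim V$ of them hold identically on $S$. This is more than the codimension of $S$. Imposing the remaining equations on $S$ gives $\dim H_j\ge\dim C_{j-1}^\circ+\dim U+1$, as required.
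\end{proof}

\subsection{Logarithmic growth}
We now construct many crystals inside a single \'etale $(\varphi,\Gamma)$-module.

\begin{thm}\label{main-log}
For every $\mu$ with $h\ge1$, we have $\dim\barY_\mu\ge\lfloor\log_ph\rfloor-f-1-\dim G$.
\end{thm}

Together with Theorem \ref{criterion} and the bound $d_\mu\le f\dim U$, this proves Theorem \ref{intro-fail}(2).

\begin{proof}
Put $A=\lfloor\log_ph\rfloor-f-1$, which we may assume to be positive. Put $r_a=p+\dots+p^a$, with $r_0=0$. Then $(p^f+2)r_A\le h$. After renumbering, $h=\langle\alpha,\mu_0\rangle$ for a positive root $\alpha$. Take the crystal \eqref{eq-split} with $w_1$ the reflection in $\alpha$ and all other $w_j$ trivial. Put $\sigma=\langle\alpha,s_0\rangle\in\bZ_p$.

We use a construction of Sen \cite{Sen69}. For $1\le a\le A$, let $i_a$ be the integer with $r_{a-1}<i_a\le r_a$ and $i_a\equiv\sigma\pmod{p^a}$. Choose a positive integer $t\equiv\sigma-i_a\pmod{p^{a+1}}$, and put
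\[
y_a=x^{-i_a-t}\prod_{l=0}^{t-1}\gamma^l(x).
\]
This has a pole of order $i_a$. By Lemma \ref{prism}(3),
\[
(1+e)^\sigma\gamma(y_a)/y_a=(1+e)^{\sigma-i_a-t}\,\gamma^t(x)/x\equiv1\pmod{x^{1+r_a}}.
\]
So every $y$ in the $\bF_Q$-span of $y_1,\dots,y_A$ satisfies
\begin{equation}\label{eq-invariant}
(1+e)^\sigma\gamma(y)-y\in x\bF_Q[[x]].
\end{equation}

For such a $y$, put $g_0=u_\alpha(y)$, and $g_j=F_j\varphi(g_{j-1})F_j^{-1}$ for $1\le j\le f$. Define
\[
F_j'=g_j^{-1}F_j\varphi(g_{j-1}),\qquad c_j'=g_j^{-1}\cdot c_j,
\]
where here the indices of $g$ are taken in $\{0,\dots,f-1\}$. These satisfy \eqref{eq-crystal}. We check that they define a crystal of type $\mu$.

For $j\ne0$ we have $F_j'=F_j$. Also $F_0'=g_0^{-1}g_fF_0$, where $g_f=u_{-\alpha}(z)$ and $z$ has valuation at least $h-p^fr_A\ge2r_A$. A computation in $\mathrm{SL}_2$ shows that $g_0^{-1}g_fg_0\in L^+G$. Moreover $g_0^{-1}\mu_0(x)^{-1}=\mu_0(x)^{-1}u_\alpha(-x^hy)$. Hence $F_0'$ has type $\mu_0$. By \eqref{eq-invariant}, $c_0'\in u_\alpha(x\bF_Q[[x]])\,c_0$. It then follows from \eqref{eq-crystal} that $c_j'\in u_{-\alpha}(x\bF_Q[[x]])\,c_j$ for $1\le j\le f-1$.

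We have found $Q^A$ distinct lattices of type $\mu$ in one \'etale $(\varphi,\Gamma)$-module with $G$-structure. By Fontaine's equivalence, the automorphism group of this module is a subgroup of $G(\bF_Q)$. So $\#\calY_\mu(\bF_Q)\ge Q^A/|G(\bF_Q)|$, and we conclude by \eqref{eq-mass}.
\end{proof}

\subsection{The case of $\GL_2$}
Let $G=\GL_2$ and $K=\bQ_p$, and work over $\bF_Q$. Twisting by the rank one crystals \eqref{eq-split} shows that $\#\calY_\mu(\bF_Q)$ depends only on the difference $k$ of the two weights. We denote it by $n_k$.

Fix an \'etale $(\varphi,\Gamma)$-module of rank two over $\bF_Q((x))$, and consider the tree of its lattices up to scaling. Call a lattice $\calE$ \emph{crystalline} if $(\gamma-1)\calE\subset x\calE$. This property is stable under scaling and sums, so the crystalline vertices form a subtree. Let $\varphi^*\calE$ be the lattice spanned by $\varphi(\calE)$. The map $\varphi^*$ multiplies distances by $p$, and a vertex $v$ is crystalline if and only if $\varphi^*v$ is. A crystal of weight difference $k$ is a crystalline lattice whose vertex $v$ satisfies $d(v,\varphi^*v)=k$.

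\begin{lem}\label{tree}
Let $v$ be a crystalline vertex.
\begin{enumerate}
\item For $1\le i\le p$, each edge at $\varphi^*v$ begins exactly one crystalline path of length $i$.
\item If a crystalline path starting at $\varphi^*v$ has length greater than $p$, then its vertex at distance $p$ is $\varphi^*v'$ for a neighbour $v'$ of $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\calE$ represent $v$, and fix an edge at $\varphi^*v$. We can choose a basis $e_1,e_2$ of $\calE$ such that the paths of length $i$ beginning with this edge end at the lattices
\[
\langle x^i\varphi(e_1),\ \varphi(e_2)-a\varphi(e_1)\rangle,\qquad a\in x\bF_Q[x],\quad\deg a<i.
\]
Let $c$ be the matrix of $\gamma$ on $\calE$. Such a lattice is crystalline if and only if $x^{i+1}$ divides
\[
\varphi(c_{12})+a\varphi(c_{22})-\gamma(a)\varphi(c_{11})-a\gamma(a)\varphi(c_{21}).
\]
This expression is congruent to $\varphi(c_{12})+a-\gamma(a)$ modulo $ax^p$. Comparing leading terms, we find that $a\equiv0\pmod{x^{\min(i,p-1)}}$. This proves (1) for $i<p$.

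For $i\ge p$, write $a=a'x^{p-1}+\cdots$ and $c_{12}=\theta x+\cdots$. By \eqref{eq-expansion}, the expression is congruent to $(\theta-a')x^p+a'x^{p+1}$ modulo $x^{p+2}$. If $i=p$, the only solution is $a'=\theta$. If $i>p$, then $a'=0$, so the vertex at distance $p$ is $\varphi^*\langle xe_1,e_2\rangle$.
\end{proof}

\begin{thm}\label{main-GL2}
For every $k\ge0$ we have $\dim\barY_\mu=D(k)$.
\end{thm}
\begin{proof}
For $k\le p$ this is Theorem \ref{main-lift} with $m=0$. Let $k=pl+b$ with $l\ge1$ and $1\le b\le p$. We argue by induction on $k$, using \eqref{eq-mass}.

Let $v$ be the vertex of a crystal of weight difference $k$. Apply Lemma \ref{tree}(2) $l$ times along the segment $[\varphi^*v,v]$. We find a unique crystalline vertex $w$ such that $\varphi^*w$ lies on this segment and
\[
d(v,w)=l,\qquad d(v,\varphi^*w)=b.
\]
We represent $w$ by the sublattice of the given crystal with cyclic quotient. This makes the construction functorial, so we can compare weighted counts by counting the possible $v$ for a given $w$.

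Call a crystal with $v\ne\varphi^*v$ \emph{straight} if the segments $[\varphi^*v,v]$ and $[\varphi^*v,\varphi^*\varphi^*v]$ have no common edge. In our situation, this holds if and only if $[v,w]$ and $[v,\varphi^*w]$ have no common edge. By Lemma \ref{tree}(1), the interior vertices of $[\varphi^*w,v]$ have only two crystalline neighbours. So if $v$ is not straight, one of the segments $[v,w]$ and $[v,\varphi^*w]$ contains the other. There are three cases.

\emph{The crystal is straight.} Then $v$ lies on $[w,\varphi^*w]$, which has length $l+b<k$. So $w$ determines $v$. The vertex $w$ is again straight: the two relevant segments from $\varphi^*w$ pass through $v$ and $\varphi^*v$ respectively, and $\varphi^*w$ is interior to $[v,\varphi^*v]$. We can repeat this until the weight difference is at most $p$. Hence straight crystals contribute $O(Q)$ to $n_k$.

\emph{The crystal is not straight and $l<b$.} Then $w$ is interior to $[\varphi^*w,v]$, and $d(w,\varphi^*w)=b-l$. By Lemma \ref{tree}(1), $w$ determines $v$. The contribution is at most $n_{b-l}=O(Q)$.

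\emph{The crystal is not straight and $l\ge b$.} Then $d(w,\varphi^*w)=l-b$. By Lemma \ref{tree}(1), there are at most $Q+1$ choices of $v$ for each $w$. The contribution is at most $(Q+1)n_{l-b}$.

These bounds give $\dim\barY_\mu\le1+D(l-b)$. If $l\le b$, this is an equality because $\dim\barY_\mu\ge d_\mu=1$.

Finally let $l>b$, and start from any crystalline $w$ with $d(w,\varphi^*w)=l-b$. Choose an edge at $\varphi^*w$ which points neither towards $w$ nor towards $\varphi^*\varphi^*w$. There are at least $Q-1$ such edges. Let $v$ be the end of the crystalline path of length $b$ beginning with this edge. Then $[w,v]$ passes through $\varphi^*w$ and has length $l$. So $[\varphi^*w,\varphi^*v]$ passes through $\varphi^*\varphi^*w$ and has length $pl$. It follows that $d(v,\varphi^*v)=pl+b$, and that $w$ is the vertex attached to $v$ above. Therefore $n_k\ge(Q-1)n_{l-b}$, which completes the induction.
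\end{proof}

\end{document}
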